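\documentclass[reqno,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assump}[theorem]{Assumption}
\newtheorem{example}[theorem]{Example}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\Xb}{\overline X}
\newcommand{\yd}{y^{\rm det}}
\newcommand{\zd}{z^{\rm det}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\tp}{^{\mathsf T}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
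\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator*{\avg}{avg}

\begin{document}

\title{Sharp exit rates near stable slow manifolds\\
of stochastic differential equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We determine the rate at which sample paths of a slow--fast stochastic
differential equation leave a layer of width $h$ around a stable slow manifold.
The dimensions are arbitrary, the variables are fully coupled, and the noise,
of intensity $\sigma$, may be degenerate. For the ellipsoidal layers of Berglund
and Gentz, we prove upper and lower bounds with the same explicit prefactor,
valid up to and beyond Kramers' time. They are asymptotically equal for
$\sigma\ll h\ll\sigma^{2/3}$, and the exponent $2/3$ is optimal. For smooth
coefficients, we construct slightly deformed layers for which we obtain the exit
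rate, and an exponential exit law, with error $O(\sqrt{\sigma/h})$ for all $h$
up to order $1$. All estimates are uniform in the ratio of timescales.
\end{abstract}

\leftline{\small 2020 {\it Mathematics Subject Classification.\/}
60H10, 34E15 (primary), 60F10 (secondary)}

\section{Introduction}

When some variables of a system relax much faster than the others, the dynamics
is commonly modelled by equations $\eps\dot x=f(x,y,\eps)$,
$\dot y=g(x,y,\eps)$, with $x\in\R^n$, $y\in\R^m$ and $\eps$ small. Suppose the
fast equation has a stable equilibrium $x^\star(y)$ for each frozen $y$. By the
theorems of Tihonov~\cite{Tihonov} and Fenichel~\cite{Fenichel}, nearby orbits
are then attracted by an invariant manifold $x=\bar x(y)=x^\star(y)+O(\eps)$,
called the \emph{adiabatic manifold}.

Noise destroys this invariance, and one would like to know how long paths
stay close to the manifold. Berglund and Gentz~\cite{BG} studied this question
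for the system
\begin{equation}\label{sde}
\begin{split}
\mathrm dx_t&=\frac1\eps f(x_t,y_t,\eps)\dd t
 +\frac\sigma{\sqrt\eps}F(x_t,y_t,\eps)\dd W_t,\\
\mathrm dy_t&=g(x_t,y_t,\eps)\dd t+\rho\sigma G(x_t,y_t,\eps)\dd W_t .
\end{split}
\end{equation}
They introduced a layer $\cB(h)$, whose cross-sections are covariance ellipsoids
of the linearized equation. Their main theorem bounds the probability of
leaving it before time $t$ by
\begin{equation}\label{old}
C\,\frac{(1+t)^2}{\Delta\eps\,(1-2\gamma)^{n}}\Bigl(1+\frac{h^2}{\sigma^2}\Bigr)
e^{-\kappa h^2/\sigma^2},\qquad
\kappa=\gamma\Bigl[1-O\Bigl(h+\Delta+m\eps\rho^2
+\frac{e^{-c/\eps}}{1-2\gamma}\Bigr)\Bigr],
\end{equation}
where $\gamma<1/2$ and $\Delta>0$ are free parameters. Optimizing them gives a
prefactor of order $(1+t)^2(h/\sigma)^{2n+4}/\eps$, whereas the prefactor of
their lower bound is at most a constant.

The monograph \cite[Theorem~5.1.6]{BGbook} contains an upper bound linear in
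time, with a prefactor of order $h^{-n}(1+t/\eps^2)$. It also identifies the
sharp prefactor for scalar equations with a deterministic slow parameter
\cite[Section~3.1]{BGbook}. Concentration bounds have since been extended to
canards~\cite{BGK}, to fractional noise~\cite{EKN,BB}, and to noise acting on
the slow variable only~\cite{Wu}. To our knowledge, the order of the prefactor
for the general system~\eqref{sde} has not been determined.

More is known about the exit from a fixed domain containing a stable
equilibrium. The exponential rate is given by the quasipotential~\cite{FW}, and
the exit time is asymptotically exponential~\cite{Day83}. For non-reversible
elliptic diffusions, prefactors were predicted by Bouchet and
Reygner~\cite{BR}, and established by Le Peutrec, Michel and
Nectoux~\cite{LMN} and by Nectoux~\cite{Nectoux}. See~\cite{LRS} for the
underdamped Langevin equation, and~\cite{Piterbarg} for the related extremes of
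$\chi^2$-processes. Under slow periodic forcing, exponential rates were found
in~\cite{HIP}, and sharp mean transition times for a planar model
in~\cite{Berglund}. These results do not cover~\eqref{sde}, where $\eps$,
$\sigma$ and $h$ vary independently and the generator need not be hypoelliptic.

Our first main result, Theorem~\ref{thm1}, states that paths leave $\cB(h)$ at
the instantaneous rate
\begin{equation}\label{introrate}
\lambda(y)=\frac{\theta(y)}{\eps\,\Gamma(\frac n2+1)}
\Bigl(\frac{h^2}{2\sigma^2}\Bigr)^{n/2}e^{-h^2/2\sigma^2},
\qquad \theta(y)=-\Tr\partial_xf(x^\star(y),y,0)+O(\eps),
\end{equation}
up to a factor $\exp O(\sqrt{\sigma/h}+h^3/\sigma^2)$. It requires only the
regularity and nondegeneracy assumed in~\cite{BG}. One might hope
that~\eqref{introrate} is asymptotically exact whenever $\sigma\ll h\ll1$.
Example~\ref{ex} shows that this is false as soon as $h$ reaches
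$\sigma^{2/3}$. The obstruction, however, lies only in the shape of the layer.
Our second main result, Theorem~\ref{thm2}, removes the term $h^3/\sigma^2$
altogether for smooth systems, by moving the boundary of $\cB(h)$ a distance
$O(h^2)$.

The proofs start with a change of measure built from the quasipotential, a
classical device in the exit problem (see~\cite{Day87}). We obtain the
quasipotential from an unstable manifold of a Hamiltonian flow, as was done for
elliptic noise in~\cite{DD,MQSY}. Under the new measure the adiabatic manifold
repels, and we need the exact probability of staying near it for a long time.
For a repelling equilibrium, such probabilities were computed by Bakhtin and
Pajor-Gyulai~\cite{BP} and Bakhtin and Chen~\cite{BC} using Malliavin calculus.
We combine a finite-dimensional shift of the Brownian motion, in the spirit
of Bismut~\cite{Bismut}, with a degree formula and a cone argument like the one
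behind the volume lemma of Bowen and Ruelle~\cite{BowenRuelle}.

The results are stated in Section~\ref{sec_results}. Section~\ref{sec_HJ}
constructs the quasipotential, Section~\ref{sec_llt} treats the repelling
process, and Section~\ref{sec_exit} completes the proofs.

\section{Results}\label{sec_results}

\subsection{Preliminaries}

In~\eqref{sde}, $W$ is a standard Brownian motion of finite dimension, and
$0\le\rho\le\rho_0$ for a fixed $\rho_0$. We drop $\eps$ from the arguments of
all functions, and set
\[
z=\begin{pmatrix}x\\y\end{pmatrix},\qquad
b=\begin{pmatrix}f\\ \eps g\end{pmatrix},\qquad
\Sigma=\begin{pmatrix}F\\ \rho\sqrt\eps\,G\end{pmatrix},\qquad
a=\Sigma\Sigma\tp .
\]
The adiabatic manifold is $\cM=\{\xi=0\}$, where $\xi=x-\bar x(y)$. Let
$J(y)=D\xi=(I,-\partial_y\bar x)$ and
\[
A(y)=J\,\partial_xb,\qquad F_0(y)=J\,\Sigma,\qquad \bar g(y)=g,
\]
the right-hand sides being evaluated at $(\bar x(y),y)$.

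\begin{assump}\label{ass}
There are a closed set $\cK\subset\R^m$ and $d>0$ such that the following
holds for $\operatorname{dist}(y,\cK)<d$ and $|\xi|<d$, uniformly in $\rho$ and
in small $\eps\ge0$.
\begin{itemize}
\item[(i)] $f,g$ are bounded in $C^2$, and $F,G$ are bounded in $C^1$.
\item[(ii)] $\bar x=x^\star+O(\eps)$ is $C^2$ with bounded first and second
derivatives, and $Jb=0$ on $\cM$. The eigenvalues of $A(y)$ have negative real
parts, bounded away from zero.
\item[(iii)] The equation
\begin{equation}\label{lyap}
\eps\,\partial_y\Xb\,\bar g=A\Xb+\Xb A\tp+F_0F_0\tp
\end{equation}
has a positive definite solution $\Xb(y)$, bounded in $C^1$, with bounded
inverse $P=\Xb^{-1}$.
\item[(iv)] $g$ and $G$ vanish for $y\notin\cK$.
\end{itemize}
\end{assump}

Items (i)--(iii) describe the setting of the main theorem of~\cite{BG}, where
$\bar x$ and $\Xb$ are supplied by Fenichel's theory. Boundedness of $P$ is a
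controllability condition on $(A,F_0)$, so $F$ need not have full rank.

Item~(iv) is a localization, which keeps $y_t$ in $\cK$. In~\cite{BG}, paths are
instead stopped when $y_t$ leaves a domain $\mathcal D_0$, and the hypotheses
hold on a neighbourhood of $\mathcal D_0$. To obtain (iv), multiply $g$ and $G$
by a cut-off function equal to $1$ on $\mathcal D_0$. This does not affect the
stopped paths, and it singles out $\bar x$ and $\Xb$, which are otherwise not
unique.

Constants $c,C>0$, and those implied by $O(\cdot)$, may depend on the system
and on the dimensions. They never depend on $\eps,\rho,\sigma,h$, on time, or on
the initial condition. We write $X=e^{O(\delta)}Y$ for
$e^{-C\delta}Y\le X\le e^{C\delta}Y$, whether or not $\delta$ is small. Finally,
\begin{equation}\label{defR}
r=\frac h\sigma,\qquad \ell=\log r,\qquad
R=\frac{(r^2/2)^{n/2}}{\Gamma(\frac n2+1)}\,e^{-r^2/2}
=(2\pi)^{-n/2}|\mathbb B_r|\,e^{-r^2/2},
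\end{equation}
where $|\mathbb B_r|$ is the volume of the ball of radius $r$ in $\R^n$.

\subsection{Ellipsoidal layers}

Let $\tau$ be the first-exit time of $(x_t,y_t)$ from
\[
\cB(h)=\bigl\{(x,y)\colon y\in\cK,\ \ip\xi{P(y)\xi}<h^2\bigr\},
\]
and define
\begin{equation}\label{deflambda}
\theta(y)=\tfrac12\Tr\bigl(F_0\tp PF_0\bigr),\qquad
\lambda(y)=\frac R\eps\,\theta(y),\qquad
\Lambda(t)=\int_0^t\lambda(y_s)\dd s .
\end{equation}
Multiplying~\eqref{lyap} by $P$ and taking traces gives
$\theta=-\Tr A+O(\eps)$. In particular, $c\le\theta\le C$.

\begin{theorem}\label{thm1}
Under Assumption~\ref{ass}, there are constants $\eps_0,h_0,r_0,K>0$ such that
the following holds for $0<\eps\le\eps_0$, $r_0\sigma\le h\le h_0$, and every
initial condition in $\cB(h/2)$. Put
\[
\delta=\sqrt{\frac\sigma h}+\frac{h^3}{\sigma^2},\qquad
t_1=2\eps\lceil K\ell\rceil .
\]
\begin{itemize}
\item[(a)] {\em The exit rate:} Whenever $t\ge t_1$ and
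$t+\eps\le t'\le\infty$,
\[
\PP\{t<\tau\le t'\}=e^{O(\delta)}\,
\E\int_{t\wedge\tau}^{t'\wedge\tau}\lambda(y_s)\dd s .
\]
\item[(b)] {\em The exponential law:} $\tau$ is almost surely finite,
$\E\Lambda(\tau)=e^{O(\delta)}$, and
\[
\sup_{x\ge0}\bigl|\PP\{\Lambda(\tau)>x\}-e^{-x}\bigr|\le C\delta .
\]
\item[(c)] {\em Paths starting on $\cM$:} If $x_0=\bar x(y_0)$, then
\begin{align}
\PP\{\tau\le t\}&\le Ce^{C\delta}\Bigl(1+\frac t\eps\Bigr)R
&&\text{for all }t\ge0,\label{upper}\\
\PP\{\tau\le t\}&=e^{O(\delta+t_1/t)}\,\E\Lambda(t\wedge\tau)
&&\text{for all }t\ge2t_1.\label{twosided}
\end{align}
\end{itemize}
\end{theorem}

Thus the prefactor in~\eqref{old} can be replaced by
$C(1+t/\eps)(h/\sigma)^n$, and $\kappa$ by $\frac12-O(h)$. A lower bound of the
same form holds from time $2t_1$ until the probability becomes of order~$1$.
On bounded time intervals, the random path $y_s$ can be replaced by the solution
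of $\dot y^{\rm det}=\bar g(\yd)$, $\yd_0=y_0$.

\begin{cor}\label{cor}
Let $x_0=\bar x(y_0)$. If $\delta\to0$ and $t_1/t\to0$ while $t$ stays bounded,
then
\[
\PP\{\tau\le t\}=(1+o(1))
\Bigl[1-\exp\Bigl\{-\int_0^t\lambda(\yd_s)\dd s\Bigr\}\Bigr].
\]
\end{cor}

The condition $\delta\to0$ means $\sigma\ll h\ll\sigma^{2/3}$. The next example
shows that the term $h^3/\sigma^2$ in $\delta$ has the optimal order.

\begin{example}\label{ex}
Take $n=1$, $f=-x+x^2$, $F=1$, $g=G=0$ and $x_0=0$. Then
$\cB(h)=\{|x|<h/\sqrt2\}$ and $\theta=1$. With $V=x^2-\frac23x^3$, the scale
function is $\mathsf s(x)=\int_0^xe^{V/\sigma^2}$. Set
$\mathsf s_\pm=|\mathsf s(\pm h/\sqrt2)|$. The Green function of the interval
gives
\[
\frac{\E\tau}\eps=\frac2{\sigma^2}\,
\frac{\mathsf s_+\mathsf s_-}{\mathsf s_++\mathsf s_-}
\int_{-h/\sqrt2}^{h/\sqrt2}
\Bigl(1-\frac{|\mathsf s(x)|}{\mathsf s_{\operatorname{sign}x}}\Bigr)
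e^{-V(x)/\sigma^2}\dd x .
\]
Let $h\to0$ and $r\to\infty$, and put $\beta=h^3/(3\sqrt2\,\sigma^2)$. By
Laplace's method, the integral is equivalent to $\sigma\sqrt\pi$, and
$\mathsf s_\pm\sim\sigma^2e^{r^2/2\mp\beta}/(\sqrt2\,h)$. Since
$R=\sqrt{2/\pi}\,re^{-r^2/2}$, we find
\[
\E\Lambda(\tau)=\frac{1+o(1)}{\cosh\beta}.
\]
\end{example}

\subsection{Quasipotential layers}

To go beyond $h=\sigma^{2/3}$, we replace $\frac12\ip\xi{P\xi}$ by an exact
solution $V$ of the Hamilton--Jacobi equation $H(z,\nabla V)=0$, where
\[
H(z,p)=\ip{b(z)}p+\tfrac12|\Sigma(z)\tp p|^2 .
\]
With any $C^2$ function $V$ we associate
\begin{equation}\label{tilted}
\tilde b=b+a\nabla V,\qquad \vartheta=\tfrac12\Tr(a\nabla^2V).
\end{equation}

\begin{prop}\label{propV}
In addition to Assumption~\ref{ass}, let $\cK$ be compact and let $f,g,F,G$ be
$C^\infty$ in $(x,y,\eps)$. For small $\eps$, there are functions $V$, $\Psi$,
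$\pi$ and $\alpha>0$, defined on a neighbourhood of fixed size of
$\cM\cap\{y\in\cK\}$ and independent of $\sigma$ and $h$, with the following
properties.
\begin{itemize}
\item[(a)] $H(z,\nabla V)=0$ and $V=\frac12|\Psi|^2$, where
$\Psi=P^{1/2}\xi+O(|\xi|^2)$.
\item[(b)] $\pi=y+O(|\xi|)$, and $(\Psi,\pi)$ is a change of coordinates with
uniform $C^4$ bounds. It transforms $\dot z=\tilde b(z)$ into
$\dot\Psi=\mathsf b(\Psi,\pi)$, $\dot\pi=\eps\bar g(\pi)$, where
$\mathsf b(0,\pi)=0$.
\item[(c)] $\log\alpha$ is uniformly bounded in $C^2$, vanishes on $\cM$, and
satisfies $\ip{\tilde b}{\nabla\log\alpha}=\vartheta-\dv_\Psi\mathsf b$.
\end{itemize}
\end{prop}

We define the deformed layer and its rate coefficient by
\begin{equation}\label{thetah}
\cB^\star(h)=\bigl\{y\in\cK,\ V<\tfrac12h^2\bigr\},\qquad
\theta_h(y)=\frac n{2h^2}\avg_{|\Psi|=h,\ \pi=y}\alpha\,|\Sigma\tp\nabla V|^2,
\end{equation}
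where $\avg$ denotes the uniform average in the variable $\Psi$. By (a), the
set $\cB^\star(h)$ lies between $\cB(h-Ch^2)$ and $\cB(h+Ch^2)$. Moreover,
\[
\theta_h(y)=\frac n2\avg_{|e|=1}\ip e{(\alpha\,D\Psi\,a\,D\Psi\tp)(he,y)\,e}.
\]
Hence $\theta_h$ is uniformly Lipschitz. The term linear in $h$ is odd in $e$,
so that $\theta_h=\theta+O(h^2)$.

\begin{theorem}\label{thm2}
Under the hypotheses of Proposition~\ref{propV}, Theorem~\ref{thm1} and
Corollary~\ref{cor} hold with $\cB^\star$ in place of $\cB$, with
$\lambda=R\,\theta_h/\eps$, and with
\[
\delta=\sqrt{\sigma/h}.
\]
They also hold for $\cB^\star$ with the explicit rate~\eqref{deflambda} and
$\delta=\sqrt{\sigma/h}+h^2$.
\end{theorem}

For these layers, the exit rate and the exponential law are asymptotically exact
under the sole condition $\sigma/h\to0$. This includes the large-deviation
regime, in which $h$ and $\eps$ are fixed. The function $\alpha$ plays the
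r\^ole of the non-Gibbsian factor in~\cite{BR,LMN}. We do not claim that the
power $1/2$ in the error term is optimal.

\section{Proofs -- The Hamilton--Jacobi equation}\label{sec_HJ}

From now on, time is measured in units of $\eps$. Thus $Z=(x,y)$ solves
\[
\mathrm dZ_s=b(Z_s)\dd s+\sigma\Sigma(Z_s)\dd W_s,
\]
and deterministic orbits on $\cM$ have the form $\zd_s=(\bar x(\yd_s),\yd_s)$
with $\dot y^{\rm det}=\eps\bar g(\yd)$. We abbreviate $H(z,\nabla V(z))$ to
$H(\nabla V)$.

\subsection{Linearization}\label{ssec_lin}

By Assumption~\ref{ass},
\begin{equation}\label{ricc}
Jb=A\xi+O(|\xi|^2),\qquad
\eps\,\partial_yP\,\bar g+PA+A\tp P+PF_0F_0\tp P=0 .
\end{equation}
The second relation says precisely that $H(\nabla\frac12\ip\xi{P\xi})$ has no
terms quadratic in $\xi$.

Let $P_1(y)$ be the solution of $A\tp P_1+P_1A=-I$, mollified on a small fixed
scale, and put $L=c_0\ip\xi{P_1\xi}$. For a small constant $c_0$, and small
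$\eps$ and $|\xi|$,
\begin{equation}\label{L}
c|\xi|^2\le L\le C|\xi|^2,\qquad \|\nabla^2L\|\le C,\qquad
H(\nabla L)\le-c|\xi|^2 .
\end{equation}
Indeed, the drift contributes at most $-\frac12c_0|\xi|^2$ to $H(\nabla L)$, and
the quadratic term is $O(c_0^2|\xi|^2)$. The same quadratic form shows that
solutions of $\dot\xi=A(\yd_s)\xi$ decay at a uniform exponential rate.

Differentiating the first relation in~\eqref{ricc} at $\zd_s$ gives
$\dot J+J\,Db=AJ$. Consider a solution of $\dot e=(Db+aJ\tp PJ)e$ along $\zd_s$.
Its normal component $\psi=P^{1/2}Je$ then solves $\dot\psi=B_s\psi$, where
\[
B_s=\Bigl(\frac{\mathrm d}{\mathrm ds}P^{1/2}+P^{1/2}A\Bigr)P^{-1/2}
+\Phi_s\Phi_s\tp,\qquad \Phi_s=P^{1/2}F_0 .
\]
Its $y$-component $\eta$ solves $\dot\eta=O(\sqrt\eps)\psi+O(\eps)\eta$.
By~\eqref{ricc},
\begin{equation}\label{BB}
B_s+B_s\tp=\Phi_s\Phi_s\tp,\qquad \Tr B_s=\theta(\yd_s).
\end{equation}
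Let $U(s,s')$ be the principal solution of $\dot\psi=B_s\psi$, mapping time $s'$
to time $s$. The adjoint equation has matrix $-B_s\tp=B_s-\Phi_s\Phi_s\tp$, so it
is $\dot\xi=A\xi$ written in the variable $P^{1/2}\xi$. Together
with~\eqref{BB}, this yields a constant $\gamma>0$ such that
\begin{gather}
\|U(s,s')\|\le1\wedge Ce^{-3\gamma(s'-s)}\qquad\text{for }s\le s',\label{U}\\
\int_0^tU(0,s)\Phi_s\Phi_s\tp U(0,s)\tp\dd s=I-U(0,t)U(0,t)\tp .\label{gram}
\end{gather}
We fix a constant $t_0\ge1$ such that $\|U(s,s+t_0)\|\le\frac12$ for all $s$,
and decrease $\gamma$ so that $e^{\gamma t_0}\le\frac54$.

\subsection{The exact solution}

We use Fenichel's theorem \cite[Theorem~9.1]{Fenichel} in the following form.
Let $X_\epsilon$ be a smooth family of vector fields, and let $\mathcal N$ be a
compact subset of a manifold of zeros of $X_0$, on which the eigenvalues
transverse to that manifold avoid the imaginary axis. For any finite $l$ and
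small $\epsilon$, there is a centre manifold containing all complete orbits that
stay near $\mathcal N$. Through each of its points $q$ passes an unstable fibre,
which for $\epsilon=0$ is the local unstable manifold of $q$. The centre
manifold and the fibres form $C^l$ families, jointly in $q$ and $\epsilon$. The
backward flow maps the fibre of $q$ into the fibre of the image of $q$, as long
as this image stays near $\mathcal N$.

\begin{proof}[Proof of Proposition~\ref{propV}]
We take $\epsilon=\sqrt\eps$, treat $\rho$ as an additional constant variable,
and let $l$ be large. By Assumption~\ref{ass}(iv), small compact neighbourhoods
of $\cK$ are invariant under the reduced flow. Fenichel's theorem for $b$
therefore shows that $\bar x$ is $C^l$ in $(y,\eps)$.

Now consider the Hamiltonian flow of $H$, with $p=(p_x,p_y)$. For $\eps=0$, the
set $\{x=x^\star(y),\,p_x=0\}$ consists of equilibria, and the transverse
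eigenvalues are those of $A$ and $-A\tp$. By~\eqref{lyap}, the unstable
eigenspace is parametrized by $\delta p_x$, with $\delta x=\Xb\,\delta p_x$ and
$\delta y=0$. It thus projects isomorphically onto the $x$-space.

For small $\eps$, the invariant set $\cM\times\{p=0\}$ lies in the centre
manifold. By the inverse function theorem and compactness, the union of the
unstable fibres of its points is a graph $p=\Pi(z)$ over a neighbourhood of fixed
size. Let $\pi(z)$ be the $y$-coordinate of the base point of the fibre through
$(z,\Pi(z))$. Both $\Pi$ and $\pi$ are uniformly $C^l$. We have $\Pi=0$ and
$\pi=y$ on $\cM$, and $\pi=y$ everywhere if $\eps=0$.

In the coordinates $(\xi,\pi)$, the flow on the graph satisfies
$\dot\pi=\eps\bar g(\pi)$. The right-hand side of the $\xi$-equation vanishes at
$\xi=0$, and its $\xi$-derivative is close to $-\Xb A\tp\Xb^{-1}$. Hence $\xi_s$
and the homogeneous variational equation for $\xi$ contract exponentially as
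$s\to-\infty$. The first two derivatives of $\pi_s$ with respect to the initial
point are $O(e^{C\eps|s|})$. In the first and second variational equations for
$\xi_s$, each source term contains a factor $\xi_s$ or a lower-order derivative
of $\xi_s$. Therefore
\begin{equation}\label{decay}
|\xi_s|+\|D\xi_s\|+\|D^2\xi_s\|\le Ce^{-c|s|}\qquad(s\le0).
\end{equation}

Since $H$ is conserved and $p_s\to0$, we have $H=0$ on the graph. By Cartan's
formula, the Lie derivative of the form $\ip p{\mathrm dz}$ along the flow is the
differential of $\ip p{\partial_pH}-H=\frac12|\Sigma\tp p|^2$.
By~\eqref{decay}, the pull-back of this form by the flow on the graph tends to
$0$ as $s\to-\infty$. Integrating in $s$, we obtain
\[
\Pi=\nabla V,\qquad V(z)=\frac12\int_{-\infty}^0|\Sigma(z_s)\tp p_s|^2\dd s .
\]
In particular, $H(\nabla V)=0$, and the flow on the graph is
$\dot z=\tilde b(z)$.

Taylor's formula gives $V=\frac12\ip\xi{\widetilde P(z)\xi}$, with
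$\widetilde P$ symmetric and of class $C^{l-1}$. For $\eps=0$ we have
$\widetilde P=P$ on $\cM$, so $\widetilde P$ is positive definite for small
$\eps$ and $|\xi|$. The quadratic terms in $H(\nabla V)=0$ show that
$\widetilde P^{-1}|_\cM$ solves~\eqref{lyap}. The difference of two bounded
solutions of~\eqref{lyap} solves an exponentially stable linear equation along
each complete reduced orbit, and so vanishes. Thus $\widetilde P=P$ on $\cM$ for
all small $\eps$. Setting $\Psi=\widetilde P^{1/2}\xi$ proves (a) and~(b).

On $\cM$ we have $D\Psi=P^{1/2}J$ and $D\tilde b=Db+aJ\tp PJ$. Hence
$\partial_\Psi\mathsf b(0,\yd_s)=B_s$, and $\vartheta-\dv_\Psi\mathsf b$
vanishes on $\cM$ by~\eqref{BB}. By~\eqref{decay}, the integral
$\log\alpha(z)=\int_{-\infty}^0(\vartheta-\dv_\Psi\mathsf b)(z_s)\dd s$
converges in $C^2$. This proves~(c).
\end{proof}

\subsection{An approximate solution}\label{ssec_approx}

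Under Assumption~\ref{ass} alone, $P$ is only $C^1$, and we have to regularize
it. Let $|\xi|_\sigma=(|\xi|^2+\sigma^2)^{1/2}$, let $\mathsf j$ be a smooth
probability density with compact support in $\R^m$, and set
\begin{equation}\label{Vapprox}
\widehat P(y,u)=\int P(y+uy')\,\mathsf j(y')\dd y',\qquad
V=\tfrac12\ip\xi{\widehat P(y,|\xi|_\sigma)\xi}.
\end{equation}
We have $\widehat P=P+O(u)$, the first derivatives of $\widehat P$ are bounded,
and its second derivatives are $O(1/u)$. Similarly, $|\xi|_\sigma$ has a bounded
gradient and a Hessian of order $1/|\xi|_\sigma$. Therefore
\begin{equation}\label{V1}
V=\tfrac12\ip\xi{P\xi}+O(|\xi|_\sigma^3),\quad
\nabla V=J\tp P\xi+O(|\xi|_\sigma^2),\quad
\nabla^2V=J\tp PJ+O(|\xi|_\sigma).
\end{equation}
By~\eqref{ricc}, $\ip b{\nabla|\xi|_\sigma}=O(|\xi|_\sigma)$, and
$\eps\,\partial_yP\,\bar g$ is a Lipschitz function of $y$. The derivative of
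$\widehat P(y,|\xi|_\sigma)$ along $b$ is thus
$\eps\,\partial_yP\,\bar g+O(|\xi|_\sigma)$. Using~\eqref{ricc} again, we get
$H(\nabla V)=O(|\xi|_\sigma^3)$.

We prove both theorems at once, distinguishing two cases.
\begin{itemize}
\item[(E)] The layer is $\cO(h)=\cB(h)$, $V$ is given by~\eqref{Vapprox},
$\theta_*=\theta$, and $\mu=h$.
\item[(Q)] The layer is $\cO(h)=\cB^\star(h)$, $V$ is given by
Proposition~\ref{propV}, $\theta_*=\theta_h$, and $\mu=0$.
\end{itemize}
In both cases~\eqref{V1} holds, $\delta=r^{-1/2}+\mu r^2$, the rate in the new
time unit is $\lambda=R\theta_*$, and
\begin{equation}\label{V2}
|H(\nabla V)|\le C\mu|\xi|_\sigma^2\ \text{ in }\cO(h),\qquad
V(Z_\tau)=\tfrac12h^2(1+O(\mu)).
\end{equation}

\section{Proofs -- A local limit theorem}\label{sec_llt}

Let $T=\lceil K\ell\rceil$, where $K\ge2/\gamma$ is a large constant. We choose
$K$ first, and then $\eps_0$, $h_0$ and $1/r_0$ small. A quantity, or the
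probability of an event, is called \emph{negligible} if it is
$O(e^{-c\ell^2})$. This property survives multiplication by
$e^{C\ell^{4/3}}$. We often use that $\sigma=h/r\le1/r$, and that a continuous
real local martingale starting at $0$ satisfies
\begin{equation}\label{bern}
\PP\Bigl\{\sup_{s\le t}|X_s|\ge x,\ \langle X\rangle_t\le q\Bigr\}
\le2e^{-x^2/2q}.
\end{equation}

In this section we study a process $\zeta=(\psi,\eta)\in\R^n\times\R^m$ on
$[0,3T]$, solving
\begin{equation}\label{zeta}
\mathrm d\zeta_s=[\mathcal A_s\zeta_s+N_s(\zeta_s)]\dd s
+[S_s+M_s(\zeta_s)]\dd W_s,\qquad
\mathcal A_s=\begin{pmatrix}B_s&0\\B'_s&B''_s\end{pmatrix}.
\end{equation}
Superscripts $\psi$ and $\eta$ denote blocks of rows. We assume:
\begin{itemize}
\item $\zeta_0=(\psi_0,0)$, with $|\psi_0|\le C\ell^{2/3}$;
\item $S_s$ is bounded, $S_s^\psi=\Phi_s$, $B'_s=O(\sqrt\eps)$ and
$B''_s=O(\eps)$, where $B_s$ and $\Phi_s$ are as in
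Subsection~\ref{ssec_lin};
\item $N_s$ and $M_s$ are $C^1$, vanish for $|\zeta|\ge4r$, and satisfy
\begin{equation}\label{NM}
|N_s(0)|\le C\sigma,\quad\|DN_s\|\le C\sigma(1+|\zeta|),\quad
M_s(0)=0,\quad\|DM_s\|\le C\sigma .
\end{equation}
\end{itemize}
All coefficients are deterministic and continuous in $s$. Note that $M$ and
$DN$ are $O(h)$, and that $|N|\le Ch(1+|\zeta|\wedge r)$. Define
\[
\nu=\sup_{s,\ |\zeta|\le3r}\|B_s'+\partial_\psi N^\eta_s(\zeta)\|,\qquad
\cE_t=\exp\int_0^t\Tr\bigl[B_s+\partial_\psi N^\psi_s(\zeta_s)\bigr]\dd s,
\]
and let $\varphi$ be the standard Gaussian density on $\R^n$.

\begin{prop}\label{llt}
Let $\chi\colon\R^n\to[0,1]$ be Borel and vanish for $|\psi|\ge2r$. Then
$\E[\cE_t\chi(\psi_t)]\le Cr^n$ for $t\le3T$. If $T\le t\le3T$, then, uniformly
in $\chi$,
\[
\E[\cE_t\chi(\psi_t)]=\bigl(1+O(\nu h+r^{-1/2})\bigr)\,\varphi(\psi_0)\int\chi
+O(e^{-c\ell^2}).
\]
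\end{prop}

The idea is to shift $W$ in $n$ directions, and to use $\psi_t$ as a new
variable when integrating over the shift. By~\eqref{gram}, the Gaussian vector
$\Upsilon_0=\int_0^{t_0}U(0,s)\Phi_s\dd W_s$ has a covariance matrix $\Gamma_0$
between $\frac34I$ and $I$. Put
\[
k_s=\Phi_s\tp U(0,s)\tp\Gamma_0^{-1}\,1_{\{s\le t_0\}} .
\]
Adding the drift $k_sv$ to $W$, where $v\in\R^n$, changes $\Upsilon_0$ into
$\Upsilon_0+v$. We embed~\eqref{zeta} in the family
\begin{equation}\label{family}
\mathrm d\zeta_s=[\mathcal A_s\zeta_s+\kappa N_s]\dd s
+[S_s+\kappa M_s](\mathrm dW_s+k_sv\dd s),\qquad\kappa\in[0,1],
\end{equation}
with the same initial condition. Let
$\widehat W_s=\int_0^s(S+\kappa M)\dd W$, and let $\Omega_{\kappa,v}$ be the
event that $|\widehat W_s-\widehat W_{\lfloor s\rfloor}|\le\ell$ for all
$s\le3T$. Its complement is negligible by~\eqref{bern}, uniformly in
$(\kappa,v)$.

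Given $t\le3T$, we use the weight
\[
w_s=re^{-\gamma(t-s)}+\ell e^{\gamma's},\qquad 0\le s\le t,\qquad
\gamma'=\frac1{40K}.
\]
We have $\gamma'w\le\dot w\le\gamma w$, $e^{\gamma's}\le r^{1/10}$ and
$\sigma\int_0^tw_s\dd s\le Ch$. If $t\ge T$, then $w_0\le2\ell$.

\begin{lemma}\label{lpath}
On $\Omega_{\kappa,v}$, the following holds for every $t\le3T$ such that
$|\psi_t|\le2r$, provided $t\ge t_0$ or $v=0$. For all $s\le t$,
\[
|\zeta_s|\le Cw_s,\qquad|v|\le Cw_0,\qquad
|\psi_s|\le|\psi_t|+C(hr+\ell+|v|).
\]
If $v=0$ or $t\ge T$, then also $|\zeta_s|<3r$.
\end{lemma}

\begin{proof}
Let $\mathrm dX=\kappa N\dd s+(S+\kappa M)kv\dd s+\mathrm d\widehat W$. We solve
for $\psi$ backwards and for $\eta$ forwards:
\begin{equation}\label{duhamel}
\psi_s=U(s,t)\psi_t-\int_s^tU(s,u)\dd X^\psi_u,\qquad
\eta_s=\int_0^sU''(s,u)\bigl[B'_u\psi_u\dd u+\mathrm dX^\eta_u\bigr].
\end{equation}
Here $U''$ is the principal solution for $B''$, so that
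$\|U''(s,u)\|\le e^{\gamma'(s-u)/2}$. The kernels are deterministic and $C^1$.
Integrating by parts on unit intervals, we see that $\widehat W$ contributes
$O(\ell)$ to $\psi_s$ and $O(\ell e^{\gamma's})$ to $\eta_s$, simultaneously for
all $s$ and $t$. The third estimate now follows from~\eqref{U} and $|N|\le Chr$.

Put $\mathsf z=\sup_{s\le t}|\zeta_s|/w_s$, so that
$|N_s|\le Ch(1+\mathsf z)w_s$. At $s=0$, the shift contributes $v+O(h|v|)$ to
the first integral in~\eqref{duhamel}. Solving for $v$ gives
$|v|\le C(1+h\mathsf z)w_0$. Since $\gamma'w\le\dot w\le\gamma w$, we then obtain
\[
|\psi_s|\le C(1+h\mathsf z)w_s,\qquad
|\eta_s|\le C(\sqrt\eps+h)(1+\mathsf z)w_s+C(\ell+|v|)e^{\gamma's}.
\]
Hence $\mathsf z\le C+C(\sqrt\eps+h)\mathsf z$, and so $\mathsf z\le C$. If
$v=0$ or $t\ge T$, then $|v|\le C\ell$, and the above bounds give
$|\psi_s|\le\frac94r$ and $|\eta_s|\le\frac12r$.
\end{proof}

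Fix $C_1\ge1$ so large that the bound on $v$ in Lemma~\ref{lpath} implies
$|v|<C_1r$. From now on, $|v|\le2C_1r$. The coefficients of~\eqref{family} are
$C^1$ in $(\zeta,\kappa,v)$, with bounded derivatives. Hence the solution is
continuously differentiable in $(\kappa,v)$ as a map into every $L^q$,
$q<\infty$, and its derivatives solve the variational equations
\cite[Section~2.8]{Krylov}. These linear equations have coefficients $O(1)$ and
sources $O(r)$, so the derivatives have $L^q$-norms at most $e^{C_q\ell}$.

\begin{lemma}\label{ljac}
Fix $\kappa=1$, $v$ and $t\in[t_0,3T]$, and compute $\cE_t$ along the solution
of~\eqref{family}. Outside a negligible event, $|\psi_t|\le2r$ implies
$\det\partial_v\psi_t=e^{O(h)}\cE_t$. If $t\ge T$, the factor $e^{O(h)}$ can be
replaced by $e^{O(\nu h+\sigma\ell^2)}$.
\end{lemma}

\begin{proof}
The matrix $Y_s=\partial_v\zeta_s$ satisfies $Y_0=0$ and
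\[
\mathrm dY=(\mathcal A+DN)Y\dd s+\sum_iDM^i\,Y\,(\mathrm dW^i+(kv)^i\dd s)
+(S+M)k\dd s,
\]
where the $M^i$ are the columns of $M$. Let $s_j=jt_0\wedge t$. On $[0,s_1]$ we
consider $Y$ itself. On each later interval $[s_j,s_{j+1}]$ the equation is
homogeneous, and we consider its principal solution. Stop each of these
matrices when its norm reaches a large constant. By~\eqref{bern}, all the
stochastic integrals are then $O(\sigma\ell)$ outside a negligible event. By
Gronwall's inequality, no stopping occurs, and deleting the stochastic integral
changes each matrix by $O(\sigma\ell)$. We work on this event, intersected with
$\Omega_{1,v}\cap\{|\psi_t|\le2r\}$.

On $[0,s_1]$, the terms $DN$, $M$ and $DM\,kv$ are $O(\sigma w_0)$ by
Lemma~\ref{lpath}. Therefore
\[
Y^\psi_{s_1}=U(t_0,0)+O(\sigma w_0),\qquad Y^\eta_{s_1}=O(1),\qquad
\det Y^\psi_{s_1}=e^{O(\sigma w_0)}\cE_{s_1}.
\]

For $j\ge1$, put $e_j=\sigma w_{s_j}\le Ch$. Let $\nu'=\nu+\sigma\ell$ if
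$t\ge T$, and $\nu'=\sqrt\eps+h$ otherwise. On $[s_j,s_{j+1}]$, the upper right
block of $\mathcal A+DN$ is $O(e_j)$ and the lower left block is $O(\nu')$,
again by Lemma~\ref{lpath}. The principal solution over this interval thus has
the form
\[
\begin{pmatrix}U_j+O(\sigma\ell+\nu'e_j)&O(e_j)\\
O(\nu')&I+O(\eps+h)\end{pmatrix},
\]
where $U_j$ is the principal solution for $B+\partial_\psi N^\psi$. In
particular, $\det U_j=\cE_{s_{j+1}}/\cE_{s_j}$ and
$U_j^{-1}=U(s_j,s_{j+1})+O(h)$.

Consider the slope $\Theta_j=Y^\eta_{s_j}(Y^\psi_{s_j})^{-1}$. As long as it is
$O(1)$, we have
\begin{align*}
Y^\psi_{s_{j+1}}&=\bigl[U_j+O\bigl(\sigma\ell+e_j(\nu'+\|\Theta_j\|)\bigr)\bigr]
Y^\psi_{s_j},\\
Y^\eta_{s_{j+1}}&=\bigl[(I+O(\eps+h))\Theta_j+O(\nu')\bigr]Y^\psi_{s_j}.
\end{align*}
On an interval of full length $t_0$, this gives
$\|\Theta_{j+1}\|\le\frac23\|\Theta_j\|+C\nu'$. By induction,
$\|\Theta_j\|\le C((\frac23)^j+\nu')$ at the beginning of every interval.
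Taking determinants,
\[
\Bigl|\log\frac{\det Y_t^\psi}{\cE_t}\Bigr|
\le C\sigma w_0+C\sum_j\bigl[\sigma\ell+\nu'e_j+(\tfrac23)^je_j\bigr]
\le C(\sigma w_0+\sigma\ell^2+\nu'h),
\]
because $\sum_je_j\le Ch$ and $e_j\le\sigma w_0(\frac54)^j$. Both claims follow.
\end{proof}

We do not need to know that $v\mapsto\psi_t$ is injective, because its degree
suffices. Let $\omega\colon\R^n\to[0,1]$ be smooth with bounded gradient, equal
to $1$ for $|v|\le C_1r$ and to $0$ for $|v|\ge\frac32C_1r$.

\begin{lemma}\label{ldeg}
Let $\chi$ be as in Proposition~\ref{llt} and of class $C^1$. For
$t\in[t_0,3T]$, set
\[
\mathcal J(\kappa)=\int\omega(v)\,\chi(\psi_t)\det\partial_v\psi_t\dd v .
\]
Then $\E\,|\mathcal J(1)-\int\chi|$ is negligible.
\end{lemma}

\begin{proof}
For a smooth map $(\kappa,v)\mapsto\psi$, the pull-back of the $n$-form
$\chi\dd\psi$ is closed. With $\adj$ denoting the adjugate matrix, this reads
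\[
\partial_\kappa[\chi(\psi)\det\partial_v\psi]
=\dv_v[\chi(\psi)\adj(\partial_v\psi)\,\partial_\kappa\psi].
\]
Apply this to mollifications of $\psi_t$ in $(\kappa,v)$, integrate by parts,
and pass to the limit using the differentiability in $L^q$. We obtain, almost
surely,
\[
\mathcal J(1)-\mathcal J(0)=-\int_0^1\!\!\int\chi(\psi_t)\,
\ip{\nabla\omega}{\adj(\partial_v\psi_t)\,\partial_\kappa\psi_t}\dd v\dd\kappa .
\]
If $\nabla\omega(v)\ne0$, then $\chi(\psi_t)=0$ on $\Omega_{\kappa,v}$, by the
choice of $C_1$. By the Cauchy--Schwarz inequality and the moment bounds,
$\E|\mathcal J(1)-\mathcal J(0)|$ is negligible.

For $\kappa=0$, the map $v\mapsto\psi_t$ is affine with linear part $U(t,0)$,
so $0\le\mathcal J(0)\le\int\chi$. The event $\Omega_{0,v}$ does not depend on
$v$, and on this event $\chi(\psi_t)\neq0$ implies $\omega(v)=1$. Hence
$\mathcal J(0)=\int\chi$ outside a negligible event.
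\end{proof}

\begin{proof}[Proof of Proposition~\ref{llt}]
The case $t<t_0$ is trivial. Our estimates will not involve derivatives of
$\chi$, so by approximation we may assume $\chi\in C^1$. Let $\varphi_0$ be the
density of $\Upsilon_0$. The Cameron--Martin density of the shift $kv$ is
$\varphi_0(\Upsilon_0-v)/\varphi_0(\Upsilon_0)$. Therefore
\begin{equation}\label{CM}
\E\Bigl[\cE_t\chi(\psi_t)\int\omega(v)\varphi_0(\Upsilon_0-v)\dd v\Bigr]
=\int\omega(v)\,\E\bigl[\cE^v_t\chi(\psi^v_t)\,\varphi_0(\Upsilon_0+v)\bigr]\dd v,
\end{equation}
where the superscript $v$ refers to~\eqref{family} with $\kappa=1$. Since
$\cE_t\le e^{C\ell}$, the left-hand side differs negligibly from
$\E[\cE_t\chi(\psi_t)]$. On the right-hand side we apply Lemma~\ref{ljac} for
each $v$. By the moment bounds, the exceptional events contribute negligibly,
both with the weight $\cE_t^v$ and with the weight
$|\det\partial_v\psi_t^v|$. As $\varphi_0$ is bounded, Lemma~\ref{ldeg} gives
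the first claim.

Now let $t\ge T$, and put $\Upsilon_1=\int_{t_0}^tU(0,s)\Phi_s\dd W_s$. Then
\[
U(0,t)\psi^v_t=\psi_0+v+\Upsilon_0+\Upsilon_1
+\int_0^tU(0,s)\bigl[N^\psi\dd s+M^\psi(\mathrm dW+kv\dd s)\bigr].
\]
On $\Omega_{1,v}\cap\{|\psi^v_t|\le2r\}$, the left-hand side is $O(r^{-2})$,
while $|v|\le C\ell$ and $|\zeta_s|\le C\ell e^{\gamma s}$. By~\eqref{U},
\eqref{NM} and~\eqref{bern}, the last integral is $O(\sigma\ell^2)$ outside a
negligible event. We may also assume $|\Upsilon_1|\le\ell$. It follows that
\[
\varphi_0(\Upsilon_0+v)=(1+O(r^{-1/2}))\,\varphi_0(\psi_0+\Upsilon_1),
\]
and the last factor no longer depends on $v$. Up to negligible terms, the
right-hand side of~\eqref{CM} thus equals
\[
\bigl(1+O(\nu h+r^{-1/2})\bigr)\,
\E\bigl[\varphi_0(\psi_0+\Upsilon_1)\mathcal J(1)\bigr].
\]
By Lemma~\ref{ldeg}, we may replace $\mathcal J(1)$ by $\int\chi$. Finally,
$\E\varphi_0(\psi_0+\Upsilon_1)$ is the density of $\Upsilon_0+\Upsilon_1$ at
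$-\psi_0$. By~\eqref{gram}, this vector has covariance $I+O(r^{-2})$, so the
density is $(1+O(r^{-1}))\varphi(\psi_0)$.
\end{proof}

\section{Proofs -- Exit from the layer}\label{sec_exit}

We return to the process $Z$, and write $\PP_z$ for its law when it starts at
$z\in\cO(h)$. For a $C^{1,2}$ function $\cS(s,z)$ with bounded derivatives,
It\^o's formula shows that
\begin{equation}\label{mart}
\exp\Bigl\{\frac{\cS(t,Z_t)-\cS(0,z)}{\sigma^2}
-\int_0^t\Bigl[\frac{\partial_s\cS+H(\nabla\cS)}{\sigma^2}
+\frac12\Tr(a\nabla^2\cS)\Bigr]\dd s\Bigr\},
\end{equation}
stopped at $\tau$, is a martingale. Let $\QQ_z$ be the measure whose density
with respect to $\PP_z$ is this martingale for $\cS=V$, taken at time
$\tau\wedge3T$. By Girsanov's theorem, $Z$ has drift $\tilde b$ under $\QQ_z$
up to that time.

\subsection{A priori estimates}

\begin{lemma}\label{lapriori}
There is a constant $c_1>0$ such that, if $K\ge2/c_1$, then for all
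$z\in\cO(h)$ and $t\ge0$,
\begin{align}
\E_z\bigl[e^{L(Z_t)/\sigma^2};\tau>t\bigr]
&\le C\exp\{e^{-c_1t}L(z)/\sigma^2\},\label{ap1}\\
\PP_z\{T<\tau\le T+2\}
&\le\exp\{C\ell+C\mu r^2-r^2/2+L(z)/2\sigma^2\},\label{ap2}\\
\PP_z\{\tau\le6T\}&\le e^{-r^2/4}\qquad\text{if }z\in\cO(h/2),\label{ap3}\\
\E_z\sup_{s\le t\wedge\tau}|y_s-\yd_s|
&\le C\bigl(\sigma+|\xi_0|+|y_0-\yd_0|\bigr)e^{C\eps t}.\label{ap4}
\end{align}
Moreover, the probability that
$\mathcal H=\sigma^{-2}\int_0^{\tau\wedge3T}|\xi_s|_\sigma^2\dd s$ exceeds
$Cr^2$ is at most $e^{-r^2}$, under both $\PP_z$ and $\QQ_z$.
\end{lemma}

\begin{proof}
We use~\eqref{L}, \eqref{V2}, the convexity of $H$ in $p$, and $H(z,0)=0$.
For $\cS=e^{-c_1(t-s)}L$ with $c_1$ small, we have
$\partial_s\cS+H(\nabla\cS)\le0$, and the trace term in~\eqref{mart} has a
bounded integral. This proves~\eqref{ap1}.

Next, take $\cS=(1-\beta_s)V+\beta_sL/2$, where $\beta_*\le\beta_s\le1$ and
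$|\dot\beta_s|\le c_1\beta_s$. If $c_1$ is small and $\beta_*$ is a large
multiple of $\mu$, then
\[
\partial_s\cS+H(\nabla\cS)
\le C(c_1\beta_s+\mu)|\xi|_\sigma^2-c\beta_s|\xi|^2\le C\sigma^2 .
\]
Thus $e^{\cS/\sigma^2-Cs}$, stopped at $\tau$, is a supermartingale. Also,
$\cS(\tau,Z_\tau)\ge\frac12h^2(1-\beta_\tau-C\mu)$. The choice
$\beta_s=\beta_*+(1-\beta_*)e^{-c_1s}$ gives~\eqref{ap2}, since
$\beta_T\le\beta_*+r^{-2}$. The choice $\beta_s=\beta_*$ gives~\eqref{ap3},
since then $\cS(0,z)\le(\frac18+C\mu)h^2$.

By Jensen's inequality, \eqref{ap1} implies
$\E_z[|\xi_s|^2;\tau>s]\le C(\sigma^2+|\xi_0|^2)$. The drift of $y-\yd$ is at
most $C\eps(|\xi|+|y-\yd|)$, and its martingale part has quadratic variation at
most $C\sigma^2\eps t$. Doob's and Gronwall's inequalities yield~\eqref{ap4}.

Finally, $\cS=L$ gives $\E_ze^{c\mathcal H}\le e^{Cr^2}$. The density of
$\QQ_z$ is at most $e^{Cr^2+C\mu\mathcal H}$, so $e^{c\mathcal H/2}$ obeys a
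bound of the same form under $\QQ_z$. Markov's inequality completes the proof.
\end{proof}

\subsection{Logarithmic timescales}

We call $\{y\in\cK,\ |\xi|\le\sigma\ell^{2/3}\}$ the \emph{core} of the layer.

\begin{prop}\label{pwindow}
For $z$ in the core and $1\le\Delta\le2$,
\begin{equation}\label{window}
\PP_z\{T<\tau\le T+\Delta\}
=e^{O(\delta)}\,\E_z\int_T^{T+\Delta}\lambda(y_s)1_{\{\tau>s\}}\dd s .
\end{equation}
If $z\in\cM$, then $\PP_z\{\tau\le t\}\le Ce^{C\delta}(1+t)R$ for $t\le3T$.
\end{prop}

\begin{proof}
Let $\delta_0=r^{-1/2}+\mu$. This number is small, even if $\delta$ is not, and
$\delta_0\le\delta$.

\emph{Step 1: Local coordinates.} In case (E), let $\yd_0=y_0$ and
\[
\psi_s=\sigma^{-1}(P^{1/2}J)(\yd_s)\,(Z_s-\zd_s),\qquad
\eta_s=\sigma^{-1}(y_s-\yd_s).
\]
By~\eqref{V1}, $\tilde b(\zd_s)=b(\zd_s)+O(\sigma^2)$, and
$D\tilde b=(Db+aJ\tp PJ)(\zd_s)+O(\sigma(1+|\zeta|))$. By
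Subsection~\ref{ssec_lin}, the equation for $\zeta$ under $\QQ_z$ has the
form~\eqref{zeta}, and~\eqref{NM} holds for $|\zeta|\le4r$.

In case (Q), let $\yd_0=\pi(z)$ and
\[
\psi_s=\sigma^{-1}\Psi(Z_s),\qquad\eta_s=\sigma^{-1}(\pi(Z_s)-\yd_s).
\]
The same conclusion follows from Proposition~\ref{propV}(b), since the It\^o
correction and its $\zeta$-derivative are $O(\sigma)$. Here $B'_s=0$ and
$\nu=O(\sigma)$.

In both cases $\nu h\le C\delta_0$, and
$V(z)/\sigma^2=\frac12|\psi_0|^2+O(\sigma\ell^2)$. As long as $|\zeta|\le3r$, we
have $|\psi_s|\le r(1+C\mu)$ for $s\le\tau$, and $|\psi_\tau|\ge r(1-C\mu)$.

Multiply $N$ and $M$ by a smooth function of $\zeta/r$ which equals $1$ for
$|\zeta|\le3r$ and $0$ for $|\zeta|\ge4r$. This preserves~\eqref{NM}. From now
on, $\zeta$ is the solution on $[0,3T]$ of the modified equation, driven by the
$\QQ_z$-Brownian motion. On $\Omega_{1,0}$, Lemma~\ref{lpath} shows that
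$|\zeta|$ cannot reach $3r$ at a time when $|\psi|\le2r$. On this event, $\zeta$
therefore represents $Z$ up to time $\tau\wedge3T$.

\emph{Step 2: Survival is determined by the endpoint.} We claim that for
$s\le3T$, outside a negligible event,
\begin{equation}\label{sandwich}
\{|\psi_s|<r(1-C\delta_0)\}\subset\{\tau>s\}\subset\{|\psi_s|\le r(1+C\mu)\}.
\end{equation}
Only the first inclusion needs proof. Suppose that $\tau\le s$ and
$|\psi_s|\le2r$. In case (E), Lemma~\ref{lpath} gives
$|\psi_s|\ge|\psi_\tau|-C(hr+\ell)$, as required. In case (Q), it shows that the
cut-off is inactive on $[0,s]$. The Hamilton--Jacobi equation yields
\begin{equation}\label{outward}
\ip\Psi{\mathsf b}=\ip{\nabla V}{\tilde b}=\tfrac12|\Sigma\tp\nabla V|^2\ge0,
\end{equation}
so the drift of $|\psi|^2$ is at least $-C$. Its martingale part has quadratic
variation $O(r^2\ell)$. By~\eqref{bern}, $|\psi_s|^2\ge r^2-Cr\ell^2$ outside a
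negligible event, which proves the claim.

\emph{Step 3: Weighted survival probabilities.} For $\phi\in\{1,\vartheta\}$,
define
\[
q_\phi(s)=\E^{\QQ_z}\Bigl[\phi(Z_s)\exp\int_0^s\vartheta(Z_u)\dd u\,;\
\tau>s\Bigr].
\]
The weight is at most $e^{C\ell}$, so negligible events can be ignored. Note
also that $\mathsf v=\varphi(\psi_0)|\mathbb B_r|$ is at least
$e^{-C\ell^{4/3}}$.

In case (E), both $\vartheta(Z_u)$ and the integrand defining $\cE_s$ equal
$\theta(\yd_u)+O(\sigma(1+|\zeta_u|))$. By Lemma~\ref{lpath},
$\exp\int_0^s\vartheta=e^{O(h)}\cE_s$ on $\{\tau>s\}$.
Proposition~\ref{llt} and~\eqref{sandwich} give, for $s\ge T$,
\begin{equation}\label{qE}
q_1(s)=\mathsf v\,[1+O(\delta_0)],\qquad
q_\vartheta(s)=\mathsf v\,[\theta(\yd_s)+O(\delta_0)].
\end{equation}

In case (Q), the integrand defining $\cE_s$ is
$\dv_\Psi\mathsf b(Z_u)+O(\sigma)$. We apply It\^o's formula to
$\log\alpha(Z_u)$. By Proposition~\ref{propV}(c) and~\eqref{bern},
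\[
\exp\int_0^s\vartheta=e^{O(\sigma\ell^2)}\alpha(Z_s)\,\cE_s
\qquad\text{on }\{\tau>s\}.
\]
The drift of $\eta$ is $O(\eps|\eta|+\sigma)$, so that
$|\eta_s|\le C\ell^2e^{C\eps s}\le r^{1/2}$. We may thus replace $\pi(Z_s)$ by
$\yd_s$ in $\alpha\phi$, with an error $O(r^{-1/2})$.
Proposition~\ref{llt} and~\eqref{sandwich} now give, for $s\ge T$,
\begin{equation}\label{qQ}
q_\phi(s)=\mathsf v\,
\Bigl[\avg_{|\Psi|<h}(\alpha\phi)(\Psi,\yd_s)+O(\delta_0)\Bigr].
\end{equation}
In both cases, we also have $q_\phi(s)\le Cr^n$ for all $s\le3T$.

\emph{Step 4: The flux.} Differentiating $\exp\int_0^s\vartheta$ along each
path shows that, for $t\le t'\le3T$,
\begin{equation}\label{flux}
\E^{\QQ_z}\Bigl[\exp\int_0^\tau\vartheta\,;\ t<\tau\le t'\Bigr]
=q_1(t)-q_1(t')+\int_t^{t'}q_\vartheta(s)\dd s .
\end{equation}
For $t=T$ and $t'=T+\Delta$, this equals
$(1+O(\delta_0))\,\mathsf v\int_T^{T+\Delta}\theta_*(\yd_s)\dd s$. In case (E)
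this is immediate from~\eqref{qE}. In case (Q) it follows from~\eqref{qQ},
because Proposition~\ref{propV}(c), the divergence theorem
and~\eqref{outward} give
\[
\avg_{|\Psi|<h}\bigl(\alpha\vartheta-\eps\,\partial_\pi\alpha\,\bar g\bigr)
=\avg_{|\Psi|<h}\dv_\Psi(\alpha\mathsf b)
=\frac n{h^2}\avg_{|\Psi|=h}\alpha\ip\Psi{\mathsf b}=\theta_h .
\]

It remains to undo the change of measure. On
$\{\tau\le3T,\ \mathcal H\le Cr^2\}$, \eqref{V2} gives
\[
\frac{\mathrm d\PP_z}{\mathrm d\QQ_z}
=e^{O(\delta)}e^{(|\psi_0|^2-r^2)/2}\exp\int_0^\tau\vartheta .
\]
By Lemma~\ref{lapriori}, the event $\{\mathcal H>Cr^2\}$ contributes negligibly
to~\eqref{flux}, and its $\PP_z$-probability is at most
$e^{-r^2}\le r^{-1}e^{-C\delta}R$. Since
$e^{(|\psi_0|^2-r^2)/2}\,\mathsf v=R$, we arrive at
\[
\PP_z\{T<\tau\le T+\Delta\}
=e^{O(\delta)}\int_T^{T+\Delta}\lambda(\yd_s)\dd s .
\]
By~\eqref{ap3}, \eqref{ap4} and the Lipschitz continuity of $\theta_*$, the
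integral equals the expectation in~\eqref{window} up to a factor
$1+O(r^{-1/2})$. The last assertion follows in the same way from~\eqref{flux} on
$[0,t]$, using $q_\phi\le Cr^n$ and $\psi_0=0$.
\end{proof}

\subsection{Arbitrary timescales}

We first remove the restriction to the core. By~\eqref{ap1} and~\eqref{L},
every $z\in\cO(h)$ satisfies
\[
\E_z\bigl[e^{L(Z_T)/2\sigma^2};\ \tau>T,\ Z_T\text{ not in the core}\bigr]
\le Ce^{-c\ell^{4/3}}.
\]
Let $s\ge0$, $t=s+2T$ and $1\le\Delta\le2$, and let $\mathcal G$ be an event
determined by the path up to time $s$. We apply the Markov property at times $s$
and $s+T$. If $Z_{s+T}$ lies in the core we use~\eqref{window}, and otherwise we
use~\eqref{ap2} and $\lambda\le CR$. Since $e^{C\ell-c\ell^{4/3}}\le r^{-2}$,
this gives
\begin{equation}\label{key}
e^{-C\delta}(\mathcal I-\mathcal R)
\le\PP(\mathcal G\cap\{t<\tau\le t+\Delta\})
\le e^{C\delta}(\mathcal I+\mathcal R),
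\end{equation}
where
\[
\mathcal I=\E\Bigl[1_{\mathcal G}\int_t^{t+\Delta}\lambda(y_u)1_{\{\tau>u\}}
\dd u\Bigr],\qquad
\mathcal R=r^{-2}R\;\PP(\mathcal G\cap\{\tau>s\}).
\]

\begin{proof}[Proof of Theorems~\ref{thm1} and~\ref{thm2}]
Recall that $t_1$ corresponds to $2T$. Write $\mathsf u(t)=\PP\{\tau>t\}$.

(a) Take for $\mathcal G$ the sure event. By~\eqref{key},
\begin{equation}\label{decr}
\mathsf u(t)-\mathsf u(t+1)\le e^{-r^2/4}\,\mathsf u(t-2T)\qquad(t\ge2T).
\end{equation}
We claim that $\mathsf u(t+3T)\ge\frac12\mathsf u(t)$ for all $t\ge0$. For
$t\le3T$ this follows from~\eqref{ap3}. If it holds at $t-3T$, then
\[
\mathsf u(t)-\mathsf u(t+3T)\le3Te^{-r^2/4}\mathsf u(t-3T)
\le6Te^{-r^2/4}\mathsf u(t),
\]
so it holds at $t$. Consequently
$\mathcal I\ge cR\,\mathsf u(t+2)\ge\frac12cR\,\mathsf u(t-2T)$, that is,
$\mathcal R\le Cr^{-2}\mathcal I$. This proves (a) for intervals of length
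between $1$ and $2$, and summation gives it for all finite $t'$. Letting
$t'\to\infty$ and using $\lambda\ge cR$, we see that $\E\tau<\infty$, so (a)
also holds for $t'=\infty$.

(b) Part (a) and~\eqref{ap3} give $\E\Lambda(\tau)=e^{O(\delta)}$, because the
time interval $[0,2T]$ contributes at most $CTR\le r^{-1}e^{-C\delta}$. For the
second claim we may assume $\delta\le1$. The function
\[
\mathsf m(x)=\E[\Lambda(\tau)\wedge x]=\int_0^x\PP\{\Lambda(\tau)>x'\}\dd x'
\]
is then $1$-Lipschitz and bounded by a constant. Apply~\eqref{key} with $s=j$,
$\Delta=1$ and $\mathcal G=\{\tau>j,\ \Lambda(j)\le x\}$, and sum over all
integers $j\ge0$. Over a time span $2T+1$, $\Lambda$ increases by at most
$\epsilon_1=CTR$. The sum of the probabilities therefore lies between
$\PP\{\Lambda(\tau)\le x\}-e^{-r^2/4}$ and
$\PP\{\Lambda(\tau)\le x+\epsilon_1\}$. The terms $\mathcal I$ add up to
$\mathsf m(x)+O(\epsilon_1)$, and the terms $\mathcal R$ to at most
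$r^{-2}R(1+\E\tau)\le Cr^{-2}$. Hence
\[
\PP\{\Lambda(\tau)\le x\}=\mathsf m(x)+O(\delta)\qquad\text{for all }x\ge0,
\]
the lower bound being trivial for $x<\epsilon_1$. This says that
$\mathsf m'+\mathsf m=1+O(\delta)$, with $\mathsf m(0)=0$. So
$\mathsf m(x)=1-e^{-x}+O(\delta)$, and (b) follows.

(c) The bound~\eqref{upper} follows from (a) and the last assertion of
Proposition~\ref{pwindow}. By~\eqref{ap3} and~\eqref{decr},
$\mathsf u(t)\ge\frac12$ for $t\le e^{r^2/8}$. Thus, for $t\ge4T$,
\[
\mathcal I_t:=\E\int_{2T\wedge\tau}^{t\wedge\tau}\lambda(y_s)\dd s
\ge cR\,(t\wedge e^{r^2/8}),\qquad\text{so}\qquad
TR\le C\Bigl(\frac Tt+\frac1r\Bigr)\mathcal I_t .
\]
The interval $[0,2T]$ contributes at most $Ce^{C\delta}TR$ to
$\PP\{\tau\le t\}$, and at most $CTR$ to $\E\Lambda(t\wedge\tau)$.
Now~\eqref{twosided} follows from (a).

This proves Theorem~\ref{thm1} in case (E), and its analogue for $\cB^\star$ in
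case (Q). The last sentence of Theorem~\ref{thm2} follows from
$\theta_h=e^{O(h^2)}\theta$. The corollary is proved for both cases below.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
We return to the original time unit, and put
$\Lambda^{\rm det}(t)=\int_0^t\lambda(\yd_s)\dd s$. By~\eqref{ap4}, the ratio
$\Lambda(t\wedge\tau)/\Lambda^{\rm det}(t\wedge\tau)$ tends to $1$ in $L^1$.
Passing to subsequences, we may assume that $\Lambda^{\rm det}(t)$ converges in
$[0,\infty]$.

If the limit is $0$, then $\PP\{\tau\le t\}\to0$ by~\eqref{upper}. Hence
$\E\Lambda(t\wedge\tau)\sim\Lambda^{\rm det}(t)$, and~\eqref{twosided} gives the
result. If the limit is positive, fix $\beta>0$. With probability tending to
$1$, $\tau\le t$ implies $\Lambda(\tau)\le(1+\beta)\Lambda^{\rm det}(t)$, while
$\tau>t$ implies $\Lambda(\tau)\ge(1-\beta)\Lambda^{\rm det}(t)$. We conclude
by applying part (b) and letting $\beta\to0$.
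\end{proof}

\end{document}
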